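\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem,thm-restate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Non-concordant 2-links in $S^2\times S^2$ from cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Stees proved that $S^2\times S^2$ contains infinitely many 2-component links of nullhomologous 2-spheres, no two of which are concordant in a topological $\Z$-homology cobordism. We give a short proof of their theorem using only Poincar\'e--Lefschetz duality. Each component of our links is the boundary of the product of an arc and a disk, and the links are distinguished by the cohomology rings of their complements.
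\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{concordance} between two links of 2-spheres in a 4-manifold $X$ is a union of disjoint locally flat copies of $S^2\times[0,1]$ in $X\times[0,1]$ running from one link to the other. For links with one component in a simply-connected manifold, homology is the only obstruction. Kervaire proved this for $S^4$ \cite{Kervaire}, and Sunukjian proved it in general; see also \cite{Hellsten}.

\begin{theorem}[\cite{Sunukjian}]\label{thm:sunukjian}
In a closed simply-connected 4-manifold, homologous closed connected oriented surfaces of equal genus are concordant.
\end{theorem}

For links with several components, even the case of $S^4$ is a long-standing problem \cite{Cochran}.

\begin{question}\label{q:slice}
Must a link of 2-spheres in $S^4$ be concordant to the unlink?
\end{question}

Miller and Stees recently showed that the answer is negative once $S^4$ is replaced by $S^2\times S^2$, even for nullhomologous components. The purpose of this note is to give an elementary proof of their result.

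\begin{restatable}[\cite{MS}]{theorem}{main}\label{thm:main}
There are smoothly embedded nullhomologous 2-spheres $S,S_0,S_1,S_2,\dots$ in $S^2\times S^2$, with every $S_k$ disjoint from $S$, such that the links $\Sigma_k=S\sqcup S_k$ have the following property. If $m\neq n$, then no topological $\Z$-homology cobordism from $S^2\times S^2$ to itself contains a concordance between $\Sigma_m$ and $\Sigma_n$.
\end{restatable}

The proof in \cite{MS} starts from Milnor's links in $S^3$ and reaches $S^2\times S^2$ by a Dehn surgery, a spin, a second surgery and a Kirby calculus argument. Its obstruction comes from Milnor invariants of arbitrarily high order, by way of the Stallings--Dwyer theorem, the Chen--Milnor presentation and the Magnus expansion.

We use different links, for which none of this is needed. Take two arcs $\alpha,\beta_k\subset S^2$ that cross $k$ times in the same direction, and two disks $D,D'\subset S^2$ that cover the sphere and overlap in an annulus. Our link is
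\[
\Sigma_k=\partial(\alpha\times D)\sqcup\partial(\beta_k\times D').
\]
The two 3-balls meet in $k$ annuli. It follows that the cup product of their dual classes in the link complement is $k$ times a primitive class, and so $k$ is a concordance invariant.

Every component is visibly unknotted, so the $S_k$ are smoothly isotopic to one another in $S^2\times S^2$, and we do not need Theorem~\ref{thm:sunukjian} to see that they are concordant. The link $\Sigma_0$ is the unlink. Section~\ref{sec:background} recalls the obstruction and its origins. Section~\ref{sec:main} constructs the links and computes it.

\subsection*{Notation}
Homology and cohomology are singular, with integer coefficients. We identify $S^2$ with $\C\cup\{\infty\}$, and $\Z/0$ means $\Z$.

\subsection*{Tool use}
This note was written by an AI system. The proofs involve no machine computation.

\section{Background}\label{sec:background}

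\subsection{Background on concordance of surfaces}

Let $X$ and $X'$ be closed oriented smooth 4-manifolds. A \emph{topological $\Z$-homology cobordism} between them is a compact oriented topological 5-manifold $W$ with $\partial W=-X\sqcup X'$ for which $H_*(W,X)=H_*(W,X')=0$.

\begin{definition}\label{def:concordance}
A \emph{concordance} in $W$ between smooth links of 2-spheres $\Sigma\subset X$ and $\Sigma'\subset X'$ is the image $C$ of a locally flat embedding $\Sigma\times[0,1]\hookrightarrow W$ that takes $\Sigma\times\{0\}$ onto $\Sigma$, takes $\Sigma\times\{1\}$ onto $\Sigma'$, and takes $\Sigma\times(0,1)$ into the interior of $W$.
\end{definition}

One usually asks $C$ to respect orderings and orientations as well. We will use neither of these conditions, nor local flatness.

\subsection{Background on cup products}

We need two standard forms of Poincar\'e--Lefschetz duality.

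\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Let $W$ be a compact oriented topological $n$-manifold, and let $Z\subset W$ be homeomorphic to a finite polyhedron. Then
\[
H_i(W\setminus Z,\partial W\setminus Z)\cong H_c^{n-i}(W\setminus Z)\cong H^{n-i}(W,Z).
\]
The first isomorphism is duality for the manifold with boundary $W\setminus Z$. The second holds because $W$ and $Z$ are compact Euclidean neighborhood retracts. See \cite[Section 3.3]{Hatcher} or \cite[Chapter VIII]{Dold}.

\item\label{D2} Let $E$ be the exterior of a smooth link $\Sigma$ in a closed oriented smooth 4-manifold $X$. Duality and excision give
\[
H^i(X\setminus\Sigma)\cong H^i(E)\cong H_{4-i}(E,\partial E)\cong H_{4-i}(X,\Sigma).
\]
If two compact oriented smooth submanifolds are properly embedded in $E$ and meet transversely, then the cup product of their dual classes is dual, up to sign, to their oriented intersection \cite[Theorem VI.11.9]{Bredon}.
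\end{enumerate}

\begin{definition}\label{def:Q}
For a link $\Sigma\subset X$, let $Q(\Sigma)$ be the quotient of $H^2(X\setminus\Sigma)$ by the subgroup generated by all products $u\smile v$ with $u,v\in H^1(X\setminus\Sigma)$.
\end{definition}

The ideas behind this invariant are classical. For links in $S^3$, cup products in the complement record linking numbers, and Massey products record the higher Milnor invariants \cite{Turaev,Porter}. For surface links in $S^4$, the intersection of two Seifert hypersurfaces gives the Sato--Levine invariant \cite{Sato,Ruberman}. There one takes the framed bordism class of the intersection. In $S^2\times S^2$ its homology class will be enough.

The next proposition is also well known. The duality argument goes back at least to Stallings \cite[Section 5]{Stallings}; see also Cappell--Shaneson \cite{CS}. The homology equivalence it produces is the starting point of \cite{MS} as well.

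\begin{proposition}\label{prop:invariance}
If $\Sigma\subset X$ and $\Sigma'\subset X'$ are concordant in a topological $\Z$-homology cobordism, then $H^*(X\setminus\Sigma)\cong H^*(X'\setminus\Sigma')$ as graded rings. In particular, $Q(\Sigma)\cong Q(\Sigma')$.
\end{proposition}

\begin{proof}
Let $C\subset W$ be the concordance and put $Z=C\cup X'$. This is the mapping cylinder of the inclusion $\Sigma'\hookrightarrow X'$, so it is homeomorphic to a finite polyhedron and deformation retracts to $X'$. By \ref{D1},
\[
H_i(W\setminus Z,X\setminus\Sigma)\cong H^{5-i}(W,Z)\cong H^{5-i}(W,X')=0
\]
for all $i$. Now $W\setminus Z$ is the manifold $W\setminus C$ with the part $X'\setminus\Sigma'$ of its boundary deleted, so $W\setminus Z\hookrightarrow W\setminus C$ is a homotopy equivalence. Therefore $X\setminus\Sigma\hookrightarrow W\setminus C$ induces an isomorphism on homology, and hence on cohomology rings. By symmetry, so does $X'\setminus\Sigma'\hookrightarrow W\setminus C$.
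\end{proof}

\section{Non-concordant links of 2-spheres in $S^2\times S^2$}\label{sec:main}

We now set $X=S^2\times S^2$. We define the links in Section~\ref{subsec:links}, compute $Q$ in Section~\ref{subsec:cup}, and deduce Theorem~\ref{thm:main} in Section~\ref{subsec:proof}.

\subsection{Links from crossing arcs}\label{subsec:links}

In the first factor of $X$, consider the embedded arcs
\[
\alpha=[0,3],\qquad \beta_k=\{-(1+t)e^{2\pi ikt}\mid 0\le t\le 1\}\quad(k\ge0).
\]
The spiral $\beta_k$ meets $\alpha$ in exactly $k$ points $p_1,\dots,p_k$, where $kt=\frac12,\frac32,\dots,k-\frac12$. These points are interior to both arcs, and at each of them $\beta_k$ crosses $\alpha$ transversely from below; see Figure~\ref{fig:arcs}. In the second factor, consider the two disks and the annulus
\[
D=\{|w|\le2\},\qquad D'=\{|w|\ge1\}\cup\{\infty\},\qquad A=D\cap D'.
\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
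\draw[thick] (0,0)--(3,0) node[right]{$\alpha$};
\draw[thick,red,domain=0:1,samples=200,smooth,variable=\t]
  plot ({-(1+\t)*cos(1080*\t)},{-(1+\t)*sin(1080*\t)});
\node[red,left] at (-2,0) {$\beta_3$};
\foreach \x in {1.1667,1.5,1.8333} \fill (\x,0) circle (2pt);
\end{tikzpicture}
\caption{The arcs $\alpha$ and $\beta_k$ for $k=3$.}\label{fig:arcs}
\end{figure}

Define 3-balls and 2-spheres in $X$ by
\[
B=\alpha\times D,\qquad B_k=\beta_k\times D',\qquad S=\partial B,\qquad S_k=\partial B_k,
\]
with corners rounded. The corners of $B$ lie over the points $0$ and $3$, away from the annulus $\{1\le|z|\le2\}$ containing every $\beta_k$. The corners of $B_k$ lie over $-1$ and $-2$, away from $\alpha$. We can therefore round the corners of $B$ independently of $k$, and neither rounding affects the intersection
\begin{equation}\label{eq:intersection}
B\cap B_k=\{p_1,\dots,p_k\}\times A.
\end{equation}
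A point $(p_j,w)$ of this intersection lies on $S$ only when $|w|=2$, and on $S_k$ only when $|w|=1$. Thus $S$ and $S_k$ are disjoint, and $\Sigma_k=S\sqcup S_k$ is a smooth link of 2-spheres.

\subsection{The cup product}\label{subsec:cup}

\begin{proposition}\label{prop:cup}
For every $k\ge0$, we have $Q(\Sigma_k)\cong\Z\oplus\Z/k$.
\end{proposition}

\begin{proof}
Both components of $\Sigma_k$ bound, so the exact sequence of the pair reads
\[
0=H_3(X)\to H_3(X,\Sigma_k)\to H_2(\Sigma_k)\xrightarrow{\,0\,}H_2(X)\to H_2(X,\Sigma_k)\to H_1(\Sigma_k)=0.
\]
Hence $[B]$ and $[B_k]$ form a basis of $H_3(X,\Sigma_k)$, and $H_2(X,\Sigma_k)\cong H_2(X)\cong\Z^2$. Let $a,b$ be the basis of $H^1(X\setminus\Sigma_k)$ dual to $[B],[B_k]$ under \ref{D2}. Since $H^2(X\setminus\Sigma_k)\cong\Z^2$ is torsion-free, graded commutativity gives $a\smile a=b\smile b=0$. So $Q(\Sigma_k)$ is the quotient of this $\Z^2$ by the single class $a\smile b$.

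Remove a thin tubular neighborhood of $\Sigma_k$. The remaining parts of $B$ and $B_k$ are properly embedded in the exterior, and they are transverse because $\alpha$ and $\beta_k$ are. All the crossings of the two arcs have the same sign, so the annuli in \eqref{eq:intersection} all induce the same orientation on $A$. By \ref{D2}, the class $a\smile b$ is dual to
\[
\pm\sum_{j=1}^k[\{p_j\}\times A]\in H_2(X,\Sigma_k).
\]
Orient $D$, $D'$ and $A$ as subsets of $S^2$. As chains, $S^2=D+D'-A$, so in $H_2(X,\Sigma_k)$ we have
\[
[\{p_j\}\times A]=[\{p_j\}\times D]+[\{p_j\}\times D']-[\{p_j\}\times S^2].
\]
The first term on the right comes from $H_2(B,\partial B)=0$, and the second comes from $H_2(B_k,\partial B_k)=0$. Thus $a\smile b$ is dual to $\pm k[\{\mathrm{pt}\}\times S^2]$, and
\[
Q(\Sigma_k)\cong H_2(X)\big/\big\langle k[\{\mathrm{pt}\}\times S^2]\big\rangle\cong\Z\oplus\Z/k.\qedhere
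\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\main*

\begin{proof}
Take the spheres of Section~\ref{subsec:links}. They are smooth, they are nullhomologous because they bound 3-balls, and each $S_k$ misses the fixed sphere $S$. If $\Sigma_m$ and $\Sigma_n$ are concordant in a topological $\Z$-homology cobordism, then Propositions~\ref{prop:invariance} and~\ref{prop:cup} give $\Z\oplus\Z/m\cong\Z\oplus\Z/n$. Hence $m=n$.
\end{proof}

Miller and Stees point out that their method extends to other 4-manifolds and to higher dimensions, and the same is true here. The balls $B$ and $B_k$ lie in $\{|z|\le4\}\times S^2$. They can therefore be placed in any closed simply-connected smooth 4-manifold $Y$ containing a smoothly embedded sphere $F$ with trivial normal bundle and $[F]\ne0$. The proof of Proposition~\ref{prop:cup} then gives $Q(\Sigma_k)\cong H_2(Y)/\langle k[F]\rangle$, and these groups are pairwise non-isomorphic because $H_2(Y)$ is free of finite rank. Likewise, taking $D$ and $D'$ to be overlapping polar caps of $S^n$ with $n\geq3$ gives links of unknotted $n$-spheres in $S^2\times S^n$ with $Q\cong\Z/k$.

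Our argument does not recover the higher-order information that \cite{MS} obtains about its own examples. Like that argument, it also leaves Question~\ref{q:slice} untouched: for a link of 2-spheres $\Sigma\subset S^4$, the group $H^2(S^4\setminus\Sigma)\cong H_2(S^4,\Sigma)$ is zero.

\end{document}
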